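\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\D{\mathbb{D}}
\newcommand\Hk{\mathcal H_k}
\newcommand\LL{\mathcal L}
\newcommand\eps{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{On the Ghosh--Sarnak Conjecture for Almost All Hecke Cusp Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ghosh and Sarnak conjectured that almost all the zeros high in the cusp of a holomorphic Hecke cusp form for $\mathrm{SL}_2(\Z)$ lie on the lines $\Re(z)=0$ and $\Re(z)=-1/2$, with half on each line. We prove this for almost all forms of large weight $k$. The conclusion holds for the zeros above any height $Y=o(k)$ for which $Y/(k^{1/2}(\log\log k)^{1/4})$ tends to infinity, and we show that this threshold is sharp. We also prove that, with $(\log K)^{O(1)}$ exceptions, every Hecke cusp form of weight $k\leq K$ has $\gg k^{1/2}(\log k)^{-41}$ zeros on each of the two lines.
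\end{abstract}

\maketitle

\section{Introduction}

\noindent The zeros of a modular form of large weight can be placed almost arbitrarily, but those of a Hecke eigenform cannot. Let $\Hk$ be the set of normalised Hecke cusp forms of even weight $k$ for $\mathrm{SL}_2(\Z)$, and write $f\in\Hk$ as
\[
f(z)=\sum_{n=1}^\infty\lambda_f(n)n^{(k-1)/2}e^{2\pi inz},\qquad\lambda_f(1)=1.
\]
By the work of Rudnick \cite{Rud} and of Holowinsky and Soundararajan \cite{HS}, the zeros of $f$ equidistribute on the modular surface as $k\to\infty$.

This paper concerns the zeros near the cusp, where Ghosh and Sarnak \cite{GS} discovered a different behaviour. For $Y>1$ let $Z_f(Y)$ be the number of zeros of $f$, with multiplicity, in the Siegel set
\[
\mathcal F_Y:=\{z:\ -1/2\leq\Re(z)<1/2,\ \Im(z)\geq Y\}.
\]
Let $Z_f^{(1)}(Y)$ and $Z_f^{(2)}(Y)$ count those on the lines $\delta_1:\Re(z)=0$ and $\delta_2:\Re(z)=-1/2$, respectively. The form is real-valued on these lines, and the zeros there are called \emph{real}. In the range $\sqrt{k\log k}\ll Y<k/100$, Ghosh and Sarnak proved that $Z_f(Y)\asymp k/Y$, and they conjectured that
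\begin{equation}\label{conj}
Z_f^{(1)}(Y)\sim Z_f^{(2)}(Y)\sim\tfrac12Z_f(Y).
\end{equation}
Here one has to take $Y=o(k)$, so that the number of zeros tends to infinity.

In the direction of (\ref{conj}) they found $\gg_\eps(k/Y)^{1/2-1/40-\eps}$ real zeros in $\mathcal F_Y$, and Matom\"aki \cite{Mat} removed the term $1/40$. The closest earlier work is that of Lester, Matom\"aki, and Radziwi{\l\l} \cite{LMR}. They showed that for every $\eps>0$ there is $c(\eps)>0$ such that a proportion $1-\eps$ of the forms in $\Hk$ satisfy
\[
Z_f^{(j)}(Y)\geq c(\eps)Z_f(Y)\qquad\left(j=1,2,\quad\sqrt{k\log k}<Y<c(\eps)k\right).
\]
Lower bounds for forms of half-integral weight have been obtained by J\"a\"asaari \cite{J1,J2}.

Our first result establishes the conjecture for almost all forms, in a wider range of heights than the one originally proposed. A statement holds for \emph{almost all} $f\in\Hk$ if it holds, with uniform error terms, outside a subset of $\Hk$ of cardinality $o(\#\Hk)$ as $k\to\infty$.

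\begin{theorem}\label{main}
Let $\xi(k)$ be any function tending to infinity. Then for almost all $f\in\Hk$ we have
\[
Z_f(Y)=(1+o(1))\frac k{4\pi Y}\qquad\text{and}\qquad Z_f^{(j)}(Y)=(1+o(1))\frac k{8\pi Y}\quad(j=1,2),
\]
uniformly for
\[
\xi(k)\,k^{1/2}(\log\log k)^{1/4}\leq Y\leq k/\xi(k).
\]
\end{theorem}

\noindent Ghosh and Sarnak also studied a model in which the $\lambda_f(n)$ are independent Gaussians. It predicts that almost all zeros in $\mathcal F_Y$ are real as soon as $Y/\sqrt k$ is large \cite[Section 1]{GS}. The next theorem shows that Hecke eigenforms do not follow this prediction, and that the factor $(\log\log k)^{1/4}$ above is the correct one.

\begin{theorem}\label{sharp}
There is a function $\Psi:(0,\infty)\to(0,1)$, with $\Psi(u)\to0$ as $u\to0$, that has the following property. Fix $u>0$ and let $Y=uk^{1/2}(\log\log k)^{1/4}$. Then for almost all $f\in\Hk$ we have $Z_f(Y)=(1+o(1))k/(4\pi Y)$ and
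\[
Z_f^{(1)}(Y)+Z_f^{(2)}(Y)\leq(\Psi(u)+o(1))Z_f(Y).
\]
\end{theorem}

\noindent For an individual form, it is shown in \cite{LMR} that the Generalised Lindel\"of Hypothesis implies $Z_f^{(j)}(Y)\gg(k/Y)^{1-\eps}$ when $\sqrt{k\log k}<Y<k^{1-\delta}$. Our last result gives a stronger bound unconditionally, for all but very few of the $\asymp K^2$ forms of weight at most $K$.

\begin{theorem}\label{few}
Fix $0<\delta<1/2$. With at most $(\log K)^{O_\delta(1)}$ exceptions, every Hecke cusp form $f$ of weight $k\leq K$ satisfies
\[
Z_f^{(j)}(Y)\gg_\delta\frac k{Y(\log k)^{40}}\qquad(j=1,2)
\]
for all $\sqrt{k\log k}\leq Y\leq k^{1-\delta}$.
\end{theorem}

\begin{rem}
The conjecture for every single form remains open. As observed in \cite{LMR}, even the Generalised Riemann Hypothesis gives no adequate control on $\lambda_f(p)$ at very small primes, and small values there affect a positive proportion of the coefficients.
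\end{rem}

\section{The strategy}

\noindent As in \cite{GS}, we use that the $n$th term of the Fourier expansion tends to outweigh all the others at height $(k-1)/(4\pi n)$. If this happens for both $n$ and $n+1$, then there is exactly one zero between the two heights. It is real, and the sign of $\lambda_f(n)\lambda_f(n+1)$ determines its line. Theorem \ref{main} therefore needs information on both the sizes and the signs of the eigenvalues.

For the sizes, we must show that $\lambda_f(p)$ is rarely close to zero. The vertical Sato--Tate law, which was used in \cite{LMR}, does this only for $p\leq k^{o(1)}$. We treat the larger primes by combining the automorphy of all symmetric powers \cite{NT} with a zero-density estimate. It then turns out that $\log|\lambda_f(n)|$ has Gaussian fluctuations of order $\sqrt{\log\log k}$, as in the work of Luca, Radziwi{\l\l}, and Shparlinski \cite{LRS} on a fixed form. At height $Y$ these compete with an advantage of order $Y^2/k$ that the $n$th term has, on a logarithmic scale, over its neighbours. This explains the threshold. At the threshold the Newton polygon of the Fourier expansion has many long edges, and these produce the non-real zeros of Theorem \ref{sharp}.

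For the signs we use the binary Elliott theorem for ordinary averages, proved in a recent preprint of OpenAI \cite{OAI}. It is needed only for the equal division of the real zeros between $\delta_1$ and $\delta_2$. That theorem is qualitative and concerns fixed functions, whereas ours change with $k$. (For the particular functions $e^{i\theta\Omega(n)}$, Wang and Yi \cite{WY} obtained uniform estimates by reworking its proof.) We use only its statement. From a sequence of forms with biased signs we assemble one multiplicative function that contradicts it, using twists by $n^{i\tau}$ to make successive forms agree at small primes. Gluing together such twists is the idea behind the counterexample of Matom\"aki, Radziwi{\l\l}, and Tao to the original Elliott conjecture \cite[Appendix B]{MRT}.

For Theorem \ref{few} we compare first and second moments in short intervals, as in \cite{LMR}. We restrict to integers with three prime factors, so that the Lindel\"of Hypothesis can be replaced by the Dirichlet polynomial method of Matom\"aki and Radziwi{\l\l} \cite{MR}, in the form used for almost primes by Ter\"av\"ainen \cite{Ter}.

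\subsection{Organisation of the paper}
Sections 3 and 4 contain notation and preliminary results. Theorems \ref{main}, \ref{sharp}, and \ref{few} are proved in Sections 5, 6, and 7, respectively.

\section{Notation}

\noindent The letters $p$, $p'$, and $r$ denote primes. Implied constants may depend on parameters that have been fixed. Probabilistic statements about $f$ refer to the uniform measure on $\Hk$. The Sato--Tate measure on $[-2,2]$ is $\mathrm d\mu_{\rm ST}(v)=(2\pi)^{-1}\sqrt{4-v^2}\,\mathrm dv$. We set
\[
\kappa:=\frac{k-1}2,\qquad y_n:=\frac\kappa{2\pi n},\qquad L:=\log\log k,\qquad\eta:=L^{-2},\qquad\sigma^2:=\int(\log|v|)^2\,\mathrm d\mu_{\rm ST}(v).
\]
We attach to $f$ an additive function $a_f$ and a multiplicative function $g_f$ by
\[
a_f(p^\nu):=\log\max\{|\lambda_f(p^\nu)|,\eta\},\qquad
g_f(p^\nu):=\begin{cases}-1&\text{if }\lambda_f(p^\nu)<0,\\1&\text{otherwise.}\end{cases}
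\]
Thus $\log|\lambda_f(n)|\leq a_f(n)$, and $g_f(n)$ is the sign of $\lambda_f(n)$ whenever $\lambda_f(n)\neq0$. We call $n$ \emph{regular} if $|\lambda_f(p^\nu)|\geq\eta$ for every $p^\nu\|n$. In that case $\log|\lambda_f(n)|=a_f(n)$. Finally,
\[
\D(g,h;N)^2:=\sum_{p\leq N}\frac{1-\Re\big(g(p)\overline{h(p)}\big)}p.
\]

\section{Preliminaries}

\subsection{Hecke eigenvalues}
By Deligne's theorem, $\lambda_f(p^\nu)=\sin((\nu+1)\theta_f(p))/\sin\theta_f(p)$ for some $\theta_f(p)\in[0,\pi]$. In particular $|\lambda_f(p^\nu)|\leq\nu+1$, $|\lambda_f(n)|\leq n$, and $\lambda_f(p)^2=\lambda_f(p^2)+1$. Consider the probability measure
\[
\mathrm d\mu_p(\theta):=\frac2\pi\cdot\frac{(p+1)\sin^2\theta}{(p^{1/2}+p^{-1/2})^2-4\cos^2\theta}\,\mathrm d\theta
\]
on $[0,\pi]$. Its density is symmetric about $\pi/2$ and bounded uniformly in $p$. The first part of the next lemma is due to Serre \cite{Ser}, and the second to Murty and Sinha \cite[Theorem 2]{MS}.

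\begin{lemma}\label{vertical}
\begin{enumerate}
\item For fixed $N$, the distribution of $(\theta_f(p))_{p\leq N}$ converges to $\prod_{p\leq N}\mu_p$ as $k\to\infty$. In particular, the signs $g_f(p)$, $p\leq N$, become independent and uniformly distributed.
\item For every prime $p$ and interval $I\subset[0,\pi]$ we have $\mathbb P(\theta_f(p)\in I)=\mu_p(I)+O(\log p/\log k)$, with an absolute implied constant.
\end{enumerate}
\end{lemma}

\noindent The set where $|\sin((\nu+1)\theta)|<\rho$ consists of $O(\nu)$ intervals of total length $O(\rho)$. Hence
\begin{equation}\label{smallball}
\mathbb P\big(|\lambda_f(p^\nu)|<\rho\big)\ll\rho+\frac{\log p^\nu}{\log k}\qquad(\rho>0).
\end{equation}

\begin{lemma}\label{horizontal}
For each fixed $m\geq1$ there is $c_m\geq1$ such that the following holds for $K\geq12$ and $0<\Delta\leq1/2$. All but $O_m(K^{c_m\Delta})$ Hecke cusp forms $f$ of weight at most $K$ satisfy
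\[
\sum_{p\leq x}\lambda_f(p^m)p^{-it}\log p\ll_m x^{1-\Delta}(\log K)^2\qquad(2\leq x\leq K,\ |t|\leq K).
\]
\end{lemma}

\begin{proof}
By Newton and Thorne \cite{NT}, $\mathrm{Sym}^mf$ is a cuspidal automorphic representation of $\mathrm{GL}_{m+1}$ over $\mathbb Q$. Its coefficient at $p$ is $\lambda_f(p^m)$, and its analytic conductor is $K^{O_m(1)}$. Two distinct forms of level one have no complex multiplication and are not twists of each other, so their angles obey the joint Sato--Tate law \cite{Tho}. Their symmetric $m$th powers are therefore distinct.

Let $N_\pi(\alpha,T)$ count the zeros of $L(s,\pi)$ with $\Re(s)>\alpha$ and $|\Im(s)|\leq T$. The log-free estimate of Thorner and Zaman \cite[Theorem 1.2]{TZ}, with the polynomial bound for the size of the family in \cite[Theorem A.1]{BTZ}, gives
\[
\sum_\pi N_\pi(1-\Delta,T)\ll_m(QT)^{O_m(\Delta)}\qquad(Q,T\geq2).
\]
Here $\pi$ runs over the normalised unitary cuspidal representations of $\mathrm{GL}_{m+1}$ of analytic conductor at most $Q$. Thus, outside an exceptional set of the stated size, $L(s,\mathrm{Sym}^mf)$ has no zeros with $\Re(s)>1-\Delta$ and $|\Im(s)|\leq2K$.

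Apply the explicit formula \cite[Section 5.5]{IK} to $L(s+it,\mathrm{Sym}^mf)$, truncated at height $x$. Each zero $\varrho$ contributes
\[
(x^\varrho-1)/\varrho\ll x^{1-\Delta}\min\{\log x,|\varrho|^{-1}\},
\]
and there are $O_m(\log K)$ zeros in each horizontal strip of height one in this range. The truncation and the higher prime powers contribute $O_m((\log K)^2+x^{1/2})$. The lemma follows.
\end{proof}

\begin{lemma}\label{typical}
For almost all $f\in\Hk$ we have
\begin{align}
\sum_{\substack{p^\nu\leq k\\|\lambda_f(p^\nu)|<\eta}}\frac1{p^\nu}&=o(1),\label{T1}\\
\sum_{p\leq k}\frac{a_f(p)^2}p&=(\sigma^2+o(1))L.\label{T2}
\end{align}
\end{lemma}

\begin{proof}
It suffices to prove both relations in the sense of convergence in probability. Take $K=k$ and $\Delta=1/(2c_m)$ in Lemma \ref{horizontal}. By partial summation, all but $O_m(k^{1/2})$ forms satisfy $\sum_{z<p\leq k}\lambda_f(p^m)/p=o(1)$, uniformly for $z\geq\exp(L^2)$. The primes below $\exp(L^2)$ have reciprocal sum $O(\log L)$. Now $\lambda_f(p^m)$ is the $m$th orthonormal polynomial for $\mu_{\rm ST}$, evaluated at $\lambda_f(p)$. By polynomial approximation it follows that, for each fixed continuous $\phi$ and fixed $0<\eps<1$,
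\begin{equation}\label{ST}
\frac1L\sum_{p\leq k}\frac{\phi(\lambda_f(p))}p\longrightarrow\int\phi\,\mathrm d\mu_{\rm ST},\qquad
\sum_{k^\eps<p\leq k}\frac{\phi(\lambda_f(p))}p\longrightarrow\log\frac1\eps\int\phi\,\mathrm d\mu_{\rm ST}
\end{equation}
in probability.

Take $\phi\geq0$ equal to $1$ near the origin, with arbitrarily small integral. The second limit shows that the primes $p>k^\eps$ contribute $o(1)$ to (\ref{T1}) in probability. By (\ref{smallball}), the remaining terms, including all those with $\nu\geq2$, have expectation $\ll\eta L+\eps+1/\log k$. Markov's inequality gives (\ref{T1}) on letting $\eps\to0$.

For (\ref{T2}), fix $M\geq1$ and put $\phi_M(v):=(\log\max\{|v|,e^{-M}\})^2$. For large $k$,
\[
0\leq a_f(p)^2-\phi_M(\lambda_f(p))=\int_M^{2\log L}2v\,1_{|\lambda_f(p)|<e^{-v}}\,\mathrm dv.
\]
By (\ref{smallball}) this has expectation $\ll Me^{-M}+(\log L)^2\log p/\log k$. Its sum over $p\leq k$ with weight $1/p$ therefore has expectation $\ll Me^{-M}L+(\log L)^2$. Now apply the first limit in (\ref{ST}) to $\phi_M$ and let $M\to\infty$.
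\end{proof}

\subsection{Dominant terms}
Write $f=\sum_{m\geq1}c(m)q^m$, where $c(m):=\lambda_f(m)m^\kappa$ and $q:=e^{2\pi iz}$. With $\psi(v):=v-1-\log v$ we have
\begin{equation}\label{terms}
|c(m)|e^{-2\pi my_n}=(n/e)^\kappa|\lambda_f(m)|e^{-\kappa\psi(m/n)}.
\end{equation}
Since $\psi(v)=\int_1^v(s-1)s^{-1}\,\mathrm ds\geq(v-1)^2/(2\max\{1,v\})$, we also have
\begin{equation}\label{psi}
\psi\left(1+\frac jn\right)\geq\frac{|j|\min\{|j|,n\}}{4n^2}\qquad(j>-n).
\end{equation}
We call $n$ \emph{dominant} if $y_n>1$ and
\[
\sum_{m\neq n}|\lambda_f(m)|e^{-\kappa\psi(m/n)}<|\lambda_f(n)|.
\]
The next lemma is a form of the zero detection in \cite{GS}.

\begin{lemma}\label{detect}
If $n$ is dominant, then $Z_f(y_n)=n-1$, and the real numbers $f(iy_n)$ and $f(-1/2+iy_n)$ have the signs of $\lambda_f(n)$ and $(-1)^n\lambda_f(n)$, respectively. If $n+1$ is also dominant, then $\mathcal F_{y_{n+1}}\setminus\mathcal F_{y_n}$ contains exactly one zero. This zero lies on $\delta_1$ if $g_f(n)g_f(n+1)=-1$, and on $\delta_2$ otherwise.
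\end{lemma}

\begin{proof}
By (\ref{terms}), we have $|f-c(n)q^n|<|c(n)q^n|$ on the circle $|q|=e^{-2\pi y_n}$. This gives the signs. By Rouch\'e's theorem there are $n$ zeros inside the circle, one of which is the simple zero $q=0$. The last assertion follows from the intermediate value theorem.
\end{proof}

\subsection{Additive and multiplicative functions}
The Tur\'an--Kubilius inequality \cite[Chapter III.3]{Ten} states that every additive function $a$ satisfies
\[
\sum_{n\leq x}|a(n)-E(a;x)|^2\ll x\sum_{p^\nu\leq x}\frac{|a(p^\nu)|^2}{p^\nu},\qquad E(a;x):=\sum_{p^\nu\leq x}\frac{a(p^\nu)}{p^\nu}\left(1-\frac1p\right),
\]
with an absolute implied constant. Note that $|a_f(p^\nu)|\leq\max\{2\log L,\log(\nu+1)\}$. Hence, if $f$ satisfies (\ref{T2}) and $x\leq k$, then
\begin{equation}\label{TK}
\sum_{n\leq x}|a_f(n)-E(a_f;x)|^2\ll xL\qquad\text{and}\qquad E(a_f;x)\ll L\log L.
\end{equation}
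The following is a special case of \cite[Theorem 1.2]{OAI}.

\begin{prop}\label{Elliott}
Let $\phi$ be a complex-valued multiplicative function with $|\phi|\leq1$. Suppose that, for every fixed Dirichlet character $\chi$,
\begin{equation}\label{unp}
\inf_{|t|\leq N}\D(\phi,\chi n^{it};N)\longrightarrow\infty\qquad(N\to\infty).
\end{equation}
Then $\sum_{n\leq N}\phi(n)\overline{\phi(n+1)}=o(N)$.
\end{prop}

\noindent To verify (\ref{unp}) we use a variant of \cite[Lemma C.1]{MRT} with a longer range of $t$.

\begin{lemma}\label{real}
Fix a Dirichlet character $\chi$. Let $g_j$ be multiplicative functions with values $\pm1$, and suppose that $\D(g_j,\chi;N_j)\to\infty$ as $j\to\infty$. Then $\D(g_j,\chi n^{it};N)\to\infty$, uniformly for $N\geq N_j$ and $|t|\leq\exp((\log N)^{5/4})$.
\end{lemma}

\begin{proof}
Suppose that $\D(g_j,\chi n^{it};N)$ is bounded along a sequence of admissible triples $(j,N,t)$ with $j\to\infty$. Since $1-\Re(w^2)\leq4(1-\Re(w))$ when $|w|\in\{0,1\}$, the distance $\D(1,\chi^2n^{2it};N)$ is bounded too.

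If $|t|\geq1$ or $\chi^2$ is non-principal, then the Vinogradov--Korobov zero-free region gives
\[
\sum_{\exp((\log N)^{9/10})<p\leq N}\chi^2(p)p^{-1+2it}=O_\chi(1),
\]
because $\frac54\cdot\frac23<\frac9{10}$. This would imply $\D(1,\chi^2n^{2it};N)^2\geq\frac1{10}\log\log N-O_\chi(1)$, which is impossible for large $j$.

In the remaining case the prime number theorem gives $\D(1,\chi^2n^{2it};N)^2=\log(1+|t|\log N)+O_\chi(1)$, so that $t\ll1/\log N$. Then $\sum_{p\leq N}|p^{it}-1|/p\ll1$. Hence $\D(g_j,\chi;N)$ is bounded, contrary to the hypothesis.
\end{proof}

\section{Proof of Theorem \ref{main}}

\noindent We begin with the signs of the eigenvalues.

\begin{prop}\label{signs}
Let $\xi(k)\to\infty$. Then for almost all $f\in\Hk$ we have, uniformly for $X\geq\xi(k)$,
\[
\sum_{n\leq X}g_f(n)g_f(n+1)=o(X).
\]
\end{prop}

\begin{proof}
Suppose not. Then there are $\delta,\beta>0$, an infinite set $\mathcal K$ of weights, and sets $\mathcal B_k\subset\Hk$ with $\#\mathcal B_k\geq\beta\#\Hk$ for $k\in\mathcal K$, such that each $f\in\mathcal B_k$ satisfies
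\[
\bigg|\sum_{n\leq X_f}g_f(n)g_f(n+1)\bigg|\geq\delta X_f
\]
for some $X_f\geq\xi(k)$. We shall construct a counterexample to Proposition \ref{Elliott}.

\smallskip
\noindent\emph{Step 1: prime powers.} Let $\widetilde g_f$ be the completely multiplicative function that agrees with $g_f$ at the primes. Choose $P_0$ so that $\sum_{\nu\geq2,\,p^\nu>P_0}p^{-\nu}\leq\delta/100$. After decreasing $\beta$ and shrinking $\mathcal K$ and the sets $\mathcal B_k$, we may assume that the finitely many signs
\[
s(p^\nu):=g_f(p^\nu)\widetilde g_f(p^\nu)\qquad(p^\nu\leq P_0)
\]
are the same for all $f\in\mathcal B_k$ and all $k\in\mathcal K$. Set $s(p^\nu):=1$ for $p^\nu>P_0$ and extend $s$ multiplicatively. Then $s(p)=1$ for every prime. The functions $s\widetilde g_f$ and $g_f$ differ at no more than $\delta x/100$ integers up to any $x$, and so
\begin{equation}\label{bias}
\bigg|\sum_{n\leq X_f}(s\widetilde g_f)(n)\,(s\widetilde g_f)(n+1)\bigg|\geq\frac\delta2X_f\qquad(f\in\mathcal B_k,\ k\in\mathcal K).
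\end{equation}

\smallskip
\noindent\emph{Step 2: a sequence of twists.} For $X\geq2$ write $X^*:=\lceil\exp((\log2X)^{6/5})\rceil$. Let $X_0$ be large in terms of $\beta$ and put $h_0:=1$. Suppose that $X=X_{j-1}\geq X_0$ and a completely multiplicative function $h_{j-1}$ of modulus one have been chosen.

By Kronecker's theorem, for each vector of signs $\boldsymbol\epsilon=(\epsilon_p)_{p\leq2X}$ we may choose $\tau(\boldsymbol\epsilon)\in\R$ such that
\begin{equation}\label{Kronecker}
\big|\epsilon_pp^{i\tau(\boldsymbol\epsilon)}-h_{j-1}(p)\big|\leq2^{-j}/X\qquad(p\leq2X).
\end{equation}
Let $N_j$ be an integer larger than $X^*$ and than all the $|\tau(\boldsymbol\epsilon)|$. For a form $f$ put $\tau_f:=\tau((g_f(p))_{p\leq2X})$. Consider the property that
\begin{equation}\label{generic}
\D(\widetilde g_fn^{i\tau_f},\chi n^{it};N)^2\geq\tfrac17\log\log N
\end{equation}
for all integers $N\in[X^*,N_j]$, all characters $\chi$ of modulus at most $N$, and all $|t|\leq2N$. It depends only on the signs $g_f(p)$ with $p\leq N_j$.

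We claim that for independent uniform signs this property holds with probability at least $1-\beta/2$. Condition on the signs at $p\leq2X$, which fixes $\tau_f$. For $N\geq X^*$ we have $z:=\exp((\log N)^{5/6})\geq2X$. Hence, for given $N$, $\chi$, and $t$, Hoeffding's inequality shows that
\[
\bigg|\sum_{z<p\leq N}\frac{g_f(p)\Re\big(\overline{\chi(p)}p^{i(\tau_f-t)}\big)}p\bigg|\leq1
\]
outside an event of probability at most $2e^{-z/4}$. There are at most $N^2$ characters, and $O(N^2)$ values $t\in N^{-1}\Z$ with $|t|\leq2N$. The total probability of failure is therefore
\[
\ll\sum_{N\geq X^*}N^4\exp\left(-\tfrac14\exp((\log N)^{5/6})\right),
\]
which is less than $\beta/2$ when $X_0$ is large. Changing $t$ by at most $1/N$ changes the prime sum by $O(1)$. Since $\sum_{z<p\leq N}1/p=\frac16\log\log N+O(1)$, the claim follows.

By Lemma \ref{vertical}(1) we can now choose $k\in\mathcal K$ with $\xi(k)\geq N_j^2$, and $f\in\mathcal B_k$ satisfying (\ref{generic}). Define
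\[
g_j:=\widetilde g_f,\qquad\tau_j:=\tau_f,\qquad h_j(n):=g_j(n)n^{i\tau_j},\qquad X_j:=X_f.
\]
Note that $X_j\geq N_j^2\geq\max\{X_{j-1}^2,\tau_j^2\}$.

\smallskip
\noindent\emph{Step 3: the limit function.} By (\ref{Kronecker}), the $h_j$ converge pointwise to a completely multiplicative function $h$ of modulus one, and
\begin{equation}\label{close}
|h(p)-h_j(p)|\leq1/X_j\qquad(p\leq2X_j).
\end{equation}
Put $\phi:=sh$. We check that $\phi$ satisfies (\ref{unp}). Fix $\chi$, let $X_{j-1}^*\leq N<X_j^*$ and $|t|\leq N$, and set $N':=\min\{N,X_j\}$. By (\ref{close}),
\[
\D(\phi,\chi n^{it};N)^2\geq\D(h_j,\chi n^{it};N')^2-O(1).
\]
If $N\leq N_j$, the right-hand side tends to infinity with $j$ by (\ref{generic}). Suppose that $N>N_j$. Taking $N_j$ and $\tau_j$ for the two variables in (\ref{generic}) shows that $\D(g_j,\chi;N_j)\to\infty$. Moreover $N'\geq N_j$, and $|t-\tau_j|\leq2N\leq\exp((\log N')^{5/4})$ for large $j$. Lemma \ref{real} therefore gives
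\[
\D(h_j,\chi n^{it};N')=\D(g_j,\chi n^{i(t-\tau_j)};N')\longrightarrow\infty
\]
uniformly. This proves (\ref{unp}).

On the other hand, (\ref{close}) gives $h(n)=h_j(n)+O(X_j^{-1}\log X_j)$ for $n\leq2X_j$. Also $(1+1/n)^{-i\tau_j}=1+O(|\tau_j|/n)$ and $|\tau_j|\leq X_j^{1/2}$. Consequently
\[
\sum_{n\leq X_j}\phi(n)\overline{\phi(n+1)}=\sum_{n\leq X_j}(sg_j)(n)\,(sg_j)(n+1)+O\big(X_j^{1/2}\log X_j\big).
\]
By (\ref{bias}) this is not $o(X_j)$, which contradicts Proposition \ref{Elliott}.
\end{proof}

\noindent We turn to the theorem itself. Put $X:=\kappa/(2\pi Y)$, so that $y_n\geq Y$ exactly when $n\leq X$. For large $k$ we have $\xi(k)/20\leq X\leq\sqrt k$. We may assume that $f$ satisfies Lemma \ref{typical}, and Proposition \ref{signs} with $\xi/20$ in place of $\xi$. Set
\[
E:=E(a_f;4X),\qquad B:=\frac\kappa{16X^2}=\frac{\pi^2Y^2}{4\kappa}\geq\xi(k)^2\sqrt L.
\]
Consider the regular integers $n\leq2X$ such that
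\begin{equation}\label{flat}
|a_f(m)-E|\leq\frac B4\max\{1,|m-n|\}\qquad\text{for all }m\leq4X.
\end{equation}
By (\ref{T1}), only $o(X)$ integers $n\leq2X$ are not regular. Applying (\ref{TK}) separately for each value of $j=m-n$, we see that the number violating (\ref{flat}) is
\[
\ll\sum_{j\in\Z}\frac{XL}{B^2\max\{1,|j|\}^2}\ll\frac X{\xi(k)^4}=o(X).
\]

Every remaining $n$ is dominant. Indeed, for $m\leq4X$ with $m\neq n$, (\ref{psi}) gives $\kappa\psi(m/n)\geq B|m-n|$, while (\ref{flat}) gives $|\lambda_f(m)|\leq|\lambda_f(n)|e^{B|m-n|/2}$. For $m>4X$ we have $m-n\geq m/2\geq n$, and so $\kappa\psi(m/n)\geq\kappa m/(16X)$. Hence
\[
\sum_{m\neq n}|\lambda_f(m)|e^{-\kappa\psi(m/n)}\leq|\lambda_f(n)|\sum_{j\neq0}e^{-B|j|/2}+\sum_{m>4X}me^{-\kappa m/(16X)}\ll e^{-B/2}|\lambda_f(n)|+e^{-\kappa/8}.
\]
As $n$ is regular, $|\lambda_f(n)|\geq\eta^{\log n/\log2}\geq\exp(-(\log k)^2)$. The right-hand side is therefore $o(|\lambda_f(n)|)$, as required.

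In particular, there are dominant integers of size $X+o(X)$ on both sides of $X$. Lemma \ref{detect} and monotonicity give $Z_f(Y)=X+o(X)$. For all but $o(X)$ integers $n\leq X-1$, both $n$ and $n+1$ are dominant. The zeros attached to these pairs by Lemma \ref{detect} are distinct, so they account for all but $o(X)$ of the zeros in $\mathcal F_Y$. It follows that
\[
Z_f^{(j)}(Y)=\frac12\sum_{n\leq X}\big(1+(-1)^jg_f(n)g_f(n+1)\big)+o(X)=\frac X2+o(X)\qquad(j=1,2).
\]
Since $X\sim k/(4\pi Y)$, the theorem follows. \qed

\section{Proof of Theorem \ref{sharp}}

\noindent Let $f$ satisfy (\ref{T1}) and (\ref{T2}). All limits below are uniform in such $f$. As before, put $X:=\kappa/(2\pi Y)$ and $E:=E(a_f;4X)$, so that now $X\asymp k^{1/2}L^{-1/4}$. Let $n$ be a uniformly random integer in $[1,2X]$. Let $t$ be uniform on $(0,2)$, and let $G_j$, $j\in\Z$, be standard Gaussians, independent of each other and of $t$. We first prove a joint Erd\H os--Kac law by the method of moments, as in \cite{Bil}.

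\begin{lemma}\label{EK}
For fixed $J\geq1$, the vector
\[
\left(\frac nX,\ \left(\frac{a_f(n+j)-E}{\sigma\sqrt L}\right)_{|j|\leq J}\right)
\]
converges in distribution to $(t,(G_j)_{|j|\leq J})$ as $k\to\infty$.
\end{lemma}

\begin{proof}
It is enough to prove the Gaussian limit with $n/X$ restricted to an arbitrary fixed subinterval of $(0,2)$. Put $z:=X^{1/L}$. Subtract from $a_f$ the additive function $m\mapsto\sum_{p\mid m,\,2J<p\leq z}a_f(p)$. For the difference, the sum over prime powers in the Tur\'an--Kubilius inequality is $O((\log L)^3)$. Hence $a_f(n+j)-E$ differs by $o(\sqrt L)$, in probability, from
\[
S_j:=\sum_{2J<p\leq z}a_f(p)\left(1_{p\mid n+j}-\frac1p\right).
\]
Each fixed mixed moment of the $S_j$ changes by $O(z^{O(1)}/X)=o(1)$ if the residues of $n$ modulo the primes $p\leq z$ are replaced by independent uniform residues.

After this replacement, $(S_j)_{|j|\leq J}$ is a sum of independent centred vectors of size $O(\log L)$. A prime $p>2J$ divides at most one of the $n+j$, so the covariances of distinct $S_j$ are $O((\log L)^2)$. The variances are $(\sigma^2+o(1))L$ by (\ref{T2}). The cumulants of each order $d\geq3$ are $O(L(\log L)^{d-2})=o(L^{d/2})$. Thus the normalised moments converge to those of the $G_j$.
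\end{proof}

\noindent For $j>-n$ define
\[
H_j(n):=\frac{\log|\lambda_f(n+j)|-E-\kappa\psi(1+j/n)}{\sigma\sqrt L}\in[-\infty,\infty).
\]
For fixed $j$ we have $\kappa\psi(1+j/n)\sim\kappa j^2/(2n^2)$ as $n\to\infty$, and
\[
\frac\kappa{2X^2\sigma\sqrt L}\longrightarrow b:=\frac{4\pi^2u^2}\sigma.
\]
Almost all integers up to $4X$ are regular by (\ref{T1}). Lemma \ref{EK} therefore shows that, jointly with $n/X\to t$, the finite-dimensional distributions of $(H_j(n))_j$ converge to those of
\[
H_j:=G_j-bj^2/t^2\qquad(j\in\Z).
\]

We also need a bound for large $j$. We claim that, outside an event of probability $O(J^{-3})+o(1)$,
\begin{equation}\label{tail}
H_j(n)\leq-bJ|j|/10\qquad\text{for all }j>-n\text{ with }|j|>J.
\end{equation}
We may assume that $n\geq J$. Then (\ref{psi}) gives $\kappa\psi(1+j/n)\geq bJ|j|\sigma\sqrt L/9$ for large $k$. It is thus enough that $\log|\lambda_f(n+j)|-E\leq bJ|j|\sigma\sqrt L/100$. By (\ref{TK}), this fails for some $|j|>J$ with $n+j\leq4X$ with probability $\ll\sum_{|j|>J}(Jj)^{-2}\ll J^{-3}$. If $n+j>4X$, then $j>2X$, and the inequality follows from $|\lambda_f(n+j)|\leq2j$ and $E\ll L\log L$. This proves the claim.

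Almost surely $H_j/|j|\to-\infty$ as $|j|\to\infty$, and no three of the points $(j,H_j)$ are collinear. The least concave majorant of these points is then a polygon. Let $j_-\leq0<j_+$ be the endpoints of its edge over $[0,1]$, and put $D:=j_+-j_-$. Let $\alpha+\beta j$ be the line through $(j_-,H_{j_-})$ and $(j_+,H_{j_+})$. With probability tending to one as $R\to\infty$, we have
\begin{equation}\label{edge}
|j_-|,\ j_+,\ |\alpha|,\ |\beta|<R,\qquad H_j<\alpha+\beta j-\frac{|j-j_-|}R\quad(j\neq j_-,j_+).
\end{equation}
Fix $R>1$ and a pair $j_-\leq0<j_+$. We say that $n$ has \emph{type} $(j_-,j_+)$ if (\ref{edge}) holds with $H_j(n)$ in place of $H_j$, the line being defined accordingly.

The conditions with $|j|\leq J$ are open conditions on finitely many coordinates. If $J>\max\{R,40R/b\}$, then those with $|j|>J$ follow from (\ref{tail}). Letting $k\to\infty$ and then $J\to\infty$, we obtain, for every open interval $I\subset(0,2)$,
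\begin{equation}\label{types}
\liminf_{k\to\infty}\mathbb P\big(n/X\in I,\ n\text{ has type }(j_-,j_+)\big)\geq\mathbb P\big(t\in I,\ \text{(\ref{edge}) holds for }(j_-,j_+)\big).
\end{equation}

List the zeros of $f$ in the strip $-1/2\leq\Re(z)<1/2$ as $z_1,z_2,\ldots$, with multiplicity and in order of decreasing height. Suppose that $n$ has type $(j_-,j_+)$. Put
\[
m:=n+j_-,\qquad D:=j_+-j_-,\qquad y:=y_n+\frac{\beta\sigma\sqrt L}{2\pi}.
\]
By (\ref{terms}), the numbers $|c(n+j)|e^{-2\pi(n+j)y}$ are proportional to $\exp(\sigma\sqrt L(H_j(n)-\alpha-\beta j))$. Writing $q=e^{-2\pi y}w$, we deduce from (\ref{edge}) that
\[
\frac f{c(m)q^m}=1\pm w^D+O\bigg(\sum_{l\geq1}\big(2e^{-\sigma\sqrt L/R}\big)^l\bigg)=1\pm w^D+o(1)
\]
uniformly for $1/2\leq|w|\leq2$. By Rouch\'e's theorem on the two boundary circles, the zeros in this annulus are $z_m,\ldots,z_{m+D-1}$. By Rouch\'e's theorem on small discs, they lie near distinct roots of $1\pm w^D$. Hence at most two of them are real.

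One of these zeros is $z_n$, so $\Im(z_n)=y_n+O(\sqrt L)=(1+o(1))y_n$. For any fixed $\eps>0$ and sufficiently large $R$, (\ref{types}) provides such an $n$ with $n/X\in(1-2\eps,1-\eps)$, and another with $n/X\in(1+\eps,1+2\eps)$. It follows that $Z_f(Y)=X+o(X)$.

The interval $[m,m+D]$ supports an edge of the least concave majorant of the points $(l,\log|c(l)|)$. Distinct such intervals therefore give disjoint sets of zeros, and each arises from at most $D$ values of $n$. So the number of non-real zeros of index at most $X+R$ is at least the sum of $\max\{0,1-2/D\}$ over those $n\leq X$ that have a type. Apply (\ref{types}) with $I=(0,1)$ and let $R\to\infty$. This gives the asserted upper bound with
\[
\Psi(u):=\mathbb E\big(\min\{1,2/D\}\ \big|\ t<1\big).
\]

It remains to check the properties of $\Psi$, which is clearly positive. With positive probability $(0,H_0)$ and $(1,H_1)$ both lie below the chord joining $(-1,H_{-1})$ to $(2,H_2)$. In that case $D\geq3$, and so $\Psi(u)<1$.

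If a fixed $j$ is a vertex of the polygon, then $2G_j-G_{j+l}-G_{j-l}\geq-2bl^2/t^2$ for all $l\geq1$. As $u\to0$, the upper limit of the probability of this event is at most
\[
\mathbb P\Big(2G_0\geq\max_{1\leq l\leq l_0}(G_l+G_{-l})\Big)
\]
for every $l_0$, and hence it is zero. Thus $D\to\infty$ in probability, and $\Psi(u)\to0$. \qed

\section{Proof of Theorem \ref{few}}

\noindent By a dyadic decomposition it is enough to treat $K/2<k\leq K$ with $K$ large. Apply Lemma \ref{horizontal} with $m=1,2$ and $\Delta=50\log\log K/(\delta\log K)$. This excludes $(\log K)^{O_\delta(1)}$ forms, and we let $f$ be any other form. Put
\[
X:=\frac\kappa{2\pi Y},\qquad\LL:=\log X,\qquad Q:=\LL^{20},\qquad P:=X^{1/10}.
\]
Then $X\leq\sqrt k$ and $P\geq K^{\delta/11}$.

Every prime $r$ satisfies one of the inequalities $\lambda_f(r)\geq1/2$, $\lambda_f(r)\leq-1/2$, and $\lambda_f(r^2)\leq-3/4$. So there are $\nu\in\{1,2\}$ and a set $\mathcal R$, consisting of at least a third of the primes in $(Q,2Q]$, on which $\lambda_f(r^\nu)$ has constant sign and modulus at least $1/2$. Set $T:=X/(32Q^\nu)$ and $P':=T/P$. We work with the integers
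\begin{equation}\label{shape}
n=r^\nu pp',\qquad r\in\mathcal R,\quad P<p\leq2P,\quad P'<p'\leq2P'.
\end{equation}
These are odd, lie in $(X/32,X/2]$, and determine $r$, $p$, and $p'$. For such $n$ put
\[
v_n:=\lambda_f(p)\lambda_f(p')\in[-4,4],\qquad w_n:=\frac{T\log p\log p'}{pp'\,\#\mathcal R}\leq\LL^2.
\]
For $d=1,2$ and $x\in\R$ define
\[
M_d(x):=\sum_{x<\log n\leq x+1/T}w_nv_n^d,
\]
where $n$ runs over the integers (\ref{shape}).

Let $\varphi$ be the average over $r\in\mathcal R$ of the translates by $\nu\log r$ of the convolution $1_{[\log P,\log2P]}*1_{[\log P',\log2P']}$. Put $M_0(x):=T\int_x^{x+1/T}\varphi$.

\begin{lemma}\label{variance}
We have
\[
\int_\R\big(|M_1(x)|^2+|M_2(x)-M_0(x)|^2\big)\,\mathrm dx\ll\LL^{-2}.
\]
\end{lemma}

\begin{proof}
Define
\[
R(t):=\frac1{\#\mathcal R}\sum_{r\in\mathcal R}r^{-i\nu t},\qquad A_d(t):=\sum_{P<p\leq2P}\frac{\lambda_f(p)^d\log p}{p^{1+it}}\quad(d=1,2),\qquad A_0(t):=\int_P^{2P}\frac{\mathrm dv}{v^{1+it}}.
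\]
Define $B_0,B_1,B_2$ in the same way with $P'$ in place of $P$, and set $F_1:=A_1B_1$ and $F_2:=A_2B_2-A_0B_0$. By Plancherel's theorem it suffices to show that
\begin{equation}\label{Plancherel}
\int_\R|R(t)F_d(t)|^2\min\{1,T^2/t^2\}\,\mathrm dt\ll\LL^{-2}\qquad(d=1,2).
\end{equation}

The Dirichlet polynomial $A_dB_d$ has length $4T$, and the sum of the squares of its coefficients is $O(\LL^2/T)$. The mean value theorem \cite[Theorem 9.1]{IK} and the bound $A_0(t)\ll(1+|t|)^{-1}$ give
\[
\int_{-U}^U|F_d(t)|^2\,\mathrm dt\ll\LL^2(1+U/T).
\]
Splitting dyadically, we see that $|t|>X$ contributes $O(\LL^2T/X)=O(\LL^{-18})$ to (\ref{Plancherel}), and that the set where $|R(t)|<\LL^{-2}$ contributes $O(\LL^{-2})$. The rest of the integral is $\ll\sum_{t\in\mathcal W}|F_d(t)|^2$ for some $1$-separated set $\mathcal W\subset[-X,X]$ on which $|R(t)|\geq\LL^{-2}$.

To bound $\#\mathcal W$, let $J:=\lceil\log X/\log Q\rceil$. As a Dirichlet polynomial in $\nu t$, the power $R(t)^J$ has length at most $(2Q)^J$. Its coefficients are non-negative, sum to one, and are at most $J!/(\#\mathcal R)^J$. The discrete mean value theorem \cite[Theorem 9.4]{IK} yields
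\[
\#\mathcal W\cdot\LL^{-4J}\ll\LL\big(X+(2Q)^J\big)\frac{J!}{(\#\mathcal R)^J}\ll\LL\left(\frac{2QJ}{\#\mathcal R}\right)^J\ll\LL^{2J+1}.
\]
Thus $\#\mathcal W\leq X^{3/10+o(1)}$. Since $P'=X^{9/10-o(1)}$, the Hal\'asz--Montgomery inequality \cite[Theorem 9.6]{IK} now gives
\[
\sum_{t\in\mathcal W}|B_d(t)|^2\ll\LL\big(P'+\#\mathcal W\cdot X^{1/2}\big)\sum_{P'<p\leq2P'}\frac{(\log p)^2}{p^2}\ll\LL^2.
\]

Finally, we have $P^{-\Delta}\leq(\log K)^{-4}$. We combine Lemma \ref{horizontal} with the identity $\lambda_f(p)^2=\lambda_f(p^2)+1$ and the Vinogradov--Korobov estimate
\[
\sum_{p\leq v}p^{-it}\log p=\frac{v^{1-it}}{1-it}+O\left(ve^{-(\log v)^{1/4}}\right)\qquad(|t|\leq v^{10}).
\]
By partial summation, $A_1$, $A_2-A_0$, and $B_2-B_0$ are all $O(\LL^{-2})$ for $|t|\leq X$. As $F_2=(A_2-A_0)B_2+A_0(B_2-B_0)$, it follows that
\[
F_d(t)\ll\LL^{-2}\big(|B_d(t)|+(1+|t|)^{-1}\big)\qquad(|t|\leq X).
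\]
Hence $\sum_{t\in\mathcal W}|F_d(t)|^2\ll\LL^{-2}$, which proves (\ref{Plancherel}).
\end{proof}

\noindent The function $\varphi$ has integral $(\log2)^2$, is at most $\log2$, and is supported in an interval of length $4\log2$. It is therefore at least $1/12$ on a set of measure at least $\log2-1/3>1/3$. It is also $1$-Lipschitz, so $M_0=\varphi+O(1/T)$. By Lemma \ref{variance}, there is a set of measure at least $1/4$ on which
\[
M_2(x)\geq1/20\qquad\text{and}\qquad|M_1(x)|\leq1/200.
\]

Fix such an $x$. The sums $M_d(x)$ have $O(X/T)=O(\LL^{40})$ terms, so the terms with $|v_n|<\LL^{-50}$ contribute $o(1)$ to each of them. If all the other $v_n$ had the same sign, then $|v_n|\geq v_n^2/4$ would give $|M_1(x)|\geq1/80-o(1)$, which is false. Hence $(e^x,e^{x+1/T}]$ contains two odd integers $n\leq X$ at which $\lambda_f(n)$ has opposite signs and modulus at least $\LL^{-50}/2$.

Both integers are dominant. Indeed, $\kappa/(4n^2)\geq\pi^2Y^2/\kappa\geq19\log k$, and $|\lambda_f(m)|\leq m\leq k|m-n|$ for $m\neq n$. So (\ref{psi}) gives
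\[
\sum_{m\neq n}|\lambda_f(m)|e^{-\kappa\psi(m/n)}\leq\sum_{j\neq0}|j|k^{1-19|j|}\ll k^{-18}.
\]
By Lemma \ref{detect}, $f$ changes sign on both $\delta_1$ and $\delta_2$ between the two corresponding heights, and these heights are at least $Y$. We can choose $\gg T$ values of $x$ for which the intervals $(e^x,e^{x+1/T}]$ are disjoint. Therefore
\[
Z_f^{(j)}(Y)\gg T\gg\frac k{Y(\log k)^{40}}\qquad(j=1,2),
\]
as required. \qed

\begin{thebibliography}{99}

\bibitem{Bil} P. Billingsley, \emph{On the central limit theorem for the prime divisor function}, Amer. Math. Monthly 76 (1969), 132--139.

\bibitem{BTZ} F. Brumley, J. Thorner, and A. Zaman, \emph{Zeros of Rankin--Selberg $L$-functions at the edge of the critical strip}, J. Eur. Math. Soc. 24 (2022), 1471--1541.

\bibitem{GS} A. Ghosh and P. Sarnak, \emph{Real zeros of holomorphic Hecke cusp forms}, J. Eur. Math. Soc. 14 (2012), 465--487.

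\bibitem{HS} R. Holowinsky and K. Soundararajan, \emph{Mass equidistribution for Hecke eigenforms}, Ann. of Math. 172 (2010), 1517--1528.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc. Colloq. Publ. 53, 2004.

\bibitem{J1} J. J\"a\"asaari, \emph{On the real zeroes of half-integral weight Hecke cusp forms}, arXiv:2409.15271.

\bibitem{J2} J. J\"a\"asaari, \emph{On the real zeroes of half-integral weight Hecke cusp forms, II}, arXiv:2601.15268.

\bibitem{LMR} S. Lester, K. Matom\"aki, and M. Radziwi{\l\l}, \emph{Small scale distribution of zeros and mass of modular forms}, J. Eur. Math. Soc. 20 (2018), 1595--1627.

\bibitem{LRS} F. Luca, M. Radziwi{\l\l}, and I. E. Shparlinski, \emph{On the typical size and cancellations among the coefficients of some modular forms}, Math. Proc. Cambridge Philos. Soc. 166 (2019), 173--189.

\bibitem{Mat} K. Matom\"aki, \emph{Real zeros of holomorphic Hecke cusp forms and sieving short intervals}, J. Eur. Math. Soc. 18 (2016), 123--146.

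\bibitem{MR} K. Matom\"aki and M. Radziwi{\l\l}, \emph{Multiplicative functions in short intervals}, Ann. of Math. 183 (2016), 1015--1056.

\bibitem{MRT} K. Matom\"aki, M. Radziwi{\l\l}, and T. Tao, \emph{An averaged form of Chowla's conjecture}, Algebra Number Theory 9 (2015), 2167--2196.

\bibitem{MS} M. R. Murty and K. Sinha, \emph{Effective equidistribution of eigenvalues of Hecke operators}, J. Number Theory 129 (2009), 681--714.

\bibitem{NT} J. Newton and J. A. Thorne, \emph{Symmetric power functoriality for holomorphic modular forms}, Publ. Math. Inst. Hautes \'Etudes Sci. 134 (2021), 1--116.

\bibitem{OAI} OpenAI, \emph{Ordinary two-point correlations of multiplicative functions}, preprint, 24 September 2026, \texttt{github.com/openai/math}.

\bibitem{Rud} Z. Rudnick, \emph{On the asymptotic distribution of zeros of modular forms}, Int. Math. Res. Not. (2005), no. 34, 2059--2074.

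\bibitem{Ser} J.-P. Serre, \emph{R\'epartition asymptotique des valeurs propres de l'op\'erateur de Hecke $T_p$}, J. Amer. Math. Soc. 10 (1997), 75--102.

\bibitem{Ten} G. Tenenbaum, \emph{Introduction to Analytic and Probabilistic Number Theory}, 3rd ed., Grad. Stud. Math. 163, Amer. Math. Soc., 2015.

\bibitem{Ter} J. Ter\"av\"ainen, \emph{Almost primes in almost all short intervals}, Math. Proc. Cambridge Philos. Soc. 161 (2016), 247--281.

\bibitem{Tho} J. Thorner, \emph{Effective forms of the Sato--Tate conjecture}, Res. Math. Sci. 8 (2021), Paper No. 4.

\bibitem{TZ} J. Thorner and A. Zaman, \emph{An unconditional $\mathrm{GL}_n$ large sieve}, Adv. Math. 378 (2021), Paper No. 107529.

\bibitem{WY} B. Wang and S. Yi, \emph{Dynamical generalizations of the two-point Chowla conjecture}, arXiv:2610.16394.

\end{thebibliography}

\end{document}
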